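\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bes}{B^{-1}_{\infty,\infty}}

\begin{document}
\title[Temporal sparseness]{Temporal sparseness in $\Bes$ and blow-up for the 3D NSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Before a blow-up of a bounded mild solution to the 3D NSE, the times at which
the $\Bes$-norm is at most $\eps$ fill at most a fraction $2e^{-c/\eps^2}$ of
every terminal interval. Hence smallness on a tiny fraction of the times
prevents a blow-up, with no assumption at the remaining times. The same bound
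holds before any time at which the norm is of order one, and in this form the
Gaussian rate is optimal. A version in terms of volumetric sparseness of the
super-level sets is also given.
\end{abstract}
\maketitle

\section{Introduction}

Consider the 3D Navier-Stokes equations (NSE) on $\R^3$, with unit viscosity
and no force,
\[
 u_t+(u\cdot\nabla)u=-\nabla p+\Delta u,\qquad \operatorname{div}u=0 .
\]
Every divergence-free $u_0\in L^\infty$ generates a unique bounded mild
solution for a short time \cite{GIM99,KNSS09}. If its maximal time of existence
$T$ is finite, $T$ is called the blow-up time. No decay at infinity will be
assumed.

In the chain of critical spaces
$L^3\hookrightarrow BMO^{-1}\hookrightarrow\Bes$, the amount of temporal
information used to exclude a blow-up changes abruptly at the last step. In
$L^3$, a bound of any size suffices \cite{ESS03}, even along a sequence of
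times \cite{Se12}. In $BMO^{-1}$, smallness at one time suffices \cite{KT01}.
In $\Bes$, smallness at one time does not control the solution: the norm can
inflate \cite{BP08}, and small data can generate more than one solution
\cite{CLY26}. Accordingly, the criteria in this space ask for smallness (of the
norm, or of its jumps) at \emph{all} times near $T$. They were obtained in
\cite{CP02,ChSh10} under a global integrability assumption, and by Farhat,
Gruji\'c and Leitmeyer \cite{FGL17} for bounded mild solutions. For
refinements localized in frequency and time, see \cite{BG17,Lu19}.

It was observed in \cite{FGL17} that the proof uses the hypothesis at a single
time only. That time, however, is tied to an escape time of $\|u\|_\infty$, and
cannot be located without knowing the solution. The same is true of the
geometric criteria in \cite{Gr13,AB22}. This raises the question of how large
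an \emph{arbitrary} set of times must be for smallness on it to prevent a
blow-up. The answer given here is that it may be exponentially thin.

For $R>0$, set
\[
 \|f\|_R=\sup_{0<s\le R^2}\sqrt s\,\|e^{s\Delta}f\|_\infty .
\]
This is nondecreasing in $R$, and $\|f\|_1$ will be taken as the norm of
$\Bes$. The Lebesgue measure is denoted by $m$.

\begin{theorem}\label{main}
There are absolute constants $\eps_0,c,m_0,C>0$ with the following property.
Let $u$ be a bounded mild solution on $[T-\tau,T]$, let $0<\eps\le\eps_0$, and
set
\[
 E_\eps=\{t\in(T-\tau,T):\ \|u(t)\|_{\sqrt\tau}\le\eps\},\qquad
 \theta=\frac{m(E_\eps)}{\tau}-2e^{-c/\eps^2}.
\]
If $\theta>0$, then
\begin{equation}\label{concl}
 \|u(T)\|_{\sqrt\tau}\le m_0\qquad\text{and}\qquad
 \|u(T)\|_\infty\le\frac{C}{\sqrt{\theta\tau}} .
\end{equation}
If instead $u$ is a mild solution on $[0,T)$ with blow-up time $T$, then
\begin{equation}\label{gauss}
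 m(E_\eps)\le2e^{-c/\eps^2}\,\tau\qquad\text{for every }\tau\in(0,T].
\end{equation}
\end{theorem}

The criterion of \cite{FGL17} is the case in which $E_\eps$ is the whole
interval. In Theorem \ref{main} nothing is assumed off $E_\eps$, and $E_\eps$
need not contain a long interval or be placed in any particular way. The
Gaussian rate in the first statement cannot be improved.

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that, for every $M\ge1$ and every
sufficiently small $\eps>0$, there is a global smooth bounded mild solution
with
\[
 \|u(t)\|_1\le\eps\quad\text{for }0\le t\le e^{-CM/\eps^2},
 \qquad \|u(1)\|_1\ge M .
\]
\end{theorem}

The geometric criterion behind \cite{FGL17} has a similar extension. Throughout,
$\|u\|_\infty=\max_i\|u_i\|_\infty$. As in \cite{FGL17}, a set $S$ is
$r$-semi-mixed if $m(S\cap B(x,r))\le\frac34m(B(x,r))$ for all $x\in\R^3$.

\begin{theorem}\label{geom}
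There are absolute constants $\eta_0,C>0$ with the following property. Let $T$
be the blow-up time of $u$, and let $0<\eta\le\eta_0$. Denote by $F_\eta$ the
set of times $t$ at which the six sets
$\{\pm u_i(t)>\frac12\|u(t)\|_\infty\}$ are $r$-semi-mixed for some
$r\le\eta/\|u(t)\|_\infty$. Then, for every $\tau\in(0,T]$, the outer measure
of $F_\eta\cap(T-\tau,T)$ is at most $C\eta^2\tau$.
\end{theorem}

These results fall short of the main question in the subject, namely whether
a bound of \emph{arbitrary} size in $L^\infty(0,T;\Bes)$ prevents a blow-up.
Such a bound allows Type I singularities (cf. \cite{SZ20}), and they are not
excluded here. (A positive answer for Leray-Hopf solutions is claimed in the
preprint \cite{Ri23}; no use is made of it.) What is settled is how many times
the smallness is needed at.

The idea of the proof is as follows. A time $t\in E_\eps$ is followed by a
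period of smoothing which is $e^{c/\eps^2}$ times longer than the usual local
existence time $\|u(t)\|_\infty^{-2}$. This is a consequence of the bilinear
estimate of Koch and Tataru \cite{KT01}. A stopping-time argument then splits
$E_\eps$ into clusters, each followed by a gap exponentially longer than the
cluster.

Section 2 establishes the smoothing, Section 3 contains the stopping-time
argument, and Section 4 the example proving Theorem \ref{sharp}. Theorems
\ref{main} and \ref{geom} are proved in Section 5, followed by some
consequences, including ones in which the norm is not assumed to be small.

\section{Smoothing}

A mild solution satisfies, for all $t$ and $t+s$ in its interval of existence,
\begin{equation}\label{mild}
\begin{gathered}
 u(t+s)=e^{s\Delta}u(t)-\mathcal B\big(u(t+\cdot),u(t+\cdot)\big)(s),\\
 \mathcal B(v,w)(s)=\int_0^se^{(s-\sigma)\Delta}\,\mathbb P\,
 \nabla\cdot(v\otimes w)(\sigma)\,d\sigma .
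\end{gathered}
\end{equation}
It is continuous with values in $L^\infty$ after the initial time. If it
vanishes at one time, it vanishes afterwards; this trivial case is set aside.
Write
\[
 y(t)=\|u(t)\|_\infty^{-2}.
\]
The local theory \cite{GIM99,KNSS09} provides absolute constants $c_1\in(0,1)$
and $C_1$ such that the solution exists on $[t,t+c_1y(t)]$, and
\begin{equation}\label{local}
 y(t+s)\ge\tfrac14y(t),\qquad
 \|u(t+s)-e^{s\Delta}u(t)\|_\infty\le C_1\sqrt s\,\|u(t)\|_\infty^2
\end{equation}
for $0\le s\le c_1y(t)$. In particular, if $T$ is the blow-up time,
\begin{equation}\label{leray}
 y(t)\le (T-t)/c_1 .
\end{equation}

For a field $v$ on $\R^3\times(0,\infty)$, let
\[
 \|v\|_X=\sup_{s>0}\sqrt s\,\|v(s)\|_\infty+\sup_{x\in\R^3,\ r>0}
 \Big(\frac1{m(B(x,r))}\int_0^{r^2}\!\!\int_{B(x,r)}|v|^2\Big)^{1/2}.
\]

\begin{theorem}[\cite{KT01}]\label{KT}
There is an absolute constant $C_2$ such that
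\[
 \|\mathcal B(v,w)\|_X\le C_2\|v\|_X\|w\|_X .
\]
\end{theorem}

Put $\|v\|_{X_L}=\|v1_{(0,L)}\|_X$. Since $\mathcal B(v,w)(s)$ involves only
the times before $s$, Theorem \ref{KT} also holds in $X_L$. Fix $\delta>0$ with
\[
 9C_2\delta\le1,\qquad 8\delta^2\le1 .
\]

\begin{lemma}\label{window}
There are absolute constants $c,\eps_0>0$ such that, for $0<\eps\le\eps_0$, the
number $K=e^{c/\eps^2}$ is at least $2$, and the following holds. Let $u$ be a
bounded mild solution on $[t,t+L]$, where $L\le Ky(t)$, and suppose that
$\|u(t)\|_R\le\eps$ for some $R\ge\sqrt L$. Then
\begin{equation}\label{win}
 y(t+s)\ge2s\quad\text{and}\quad\|u(t+s)\|_R\le2\delta\qquad
 \text{for }0<s\le L .
\end{equation}
\end{lemma}

\begin{proof}
For $0<s\le L$,
\[
 \|e^{s\Delta}u(t)\|_\infty^2\le\min\big(1/y(t),\ \eps^2/s\big).
\]
Splitting the integral at $s=\eps^2y(t)$ gives
\[
 \int_0^L\|e^{s\Delta}u(t)\|_\infty^2\,ds
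 \le\eps^2\Big(1+\log\frac K{\eps^2}\Big)
 =c+\eps^2\Big(1+2\log\frac1\eps\Big).
\]
Consequently,
\[
 \|e^{s\Delta}u(t)\|_{X_L}\le\eps+
 \sqrt3\,\Big(c+\eps^2\Big(1+2\log\frac1\eps\Big)\Big)^{1/2}.
\]
Choose first $c$ and then $\eps_0$ so that the right-hand side is at most
$\delta$, and $K\ge2$, for all $\eps\le\eps_0$.

Let $v(s)=u(t+s)$ and $N(\ell)=\|v\|_{X_\ell}$ for $0<\ell\le L$. The field $v$
is bounded, and continuous in $L^\infty$ for $s>0$. Hence $N$ is continuous,
and $N(\ell)\to0$ as $\ell\to0$. By \eqref{mild} and Theorem \ref{KT},
\[
 N(\ell)\le\delta+C_2N(\ell)^2 .
\]
Thus $N(\ell)\le3\delta$ implies $N(\ell)\le2\delta$, and by continuity
$N(L)\le2\delta$. In particular $y(t+s)\ge s/(4\delta^2)\ge2s$.

For the second bound, fix $s\in(0,L]$ and put $\tilde v=v1_{(0,s)}$. For
$0<\sigma\le R^2$,
\[
 e^{\sigma\Delta}u(t+s)=e^{s\Delta}e^{\sigma\Delta}u(t)
 -\mathcal B(\tilde v,\tilde v)(s+\sigma).
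\]
The first term is bounded by $\eps/\sqrt\sigma$. By Theorem \ref{KT}, the
second is bounded by $4C_2\delta^2/\sqrt{s+\sigma}$. Since $\eps\le\delta$ and
$4C_2\delta^2\le\delta$, the proof is complete.
\end{proof}

\section{Sparseness}

The intervals $[t,t+Ky(t)]$ furnished by Lemma \ref{window} may overlap in a
complicated way, and each of them may be largely filled by $E_\eps$. The next
lemma shows that the first bound in \eqref{win} nevertheless forces $E_\eps$ to
be sparse, unless one of these intervals passes the final time.

\begin{definition}
Let $K\ge2$, let $E\subset\R$ be compact, and let $y:E\to(0,\infty)$ be bounded
away from zero. The pair $(E,y)$ is \emph{$K$-expanding} if
\[
 y(t')\ge2(t'-t)\qquad\text{whenever }t,t'\in E\text{ and }0<t'-t<Ky(t).
\]
\end{definition}

\begin{lemma}\label{cluster}
Let $(E,y)$ be $K$-expanding, with $E\subset[T-\tau,T)$. If $m(E)>2\tau/K$,
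then there is $t\in E$ such that
\[
 T-t<Ky(t)\qquad\text{and}\qquad m(E)\le\frac{2\tau}K+(T-t)+y(t).
\]
\end{lemma}

\begin{proof}
Call $t\in E$ \emph{final} if $T-t<Ky(t)$. Starting from $s_0=\min E$, we
construct points $s_0<s_1<\cdots$ of $E$ such that
\begin{equation}\label{age}
 s_j-s_0\le y(s_j).
\end{equation}
Suppose that $s_j$ is given. Stop if $s_j$ is final, or if $E$ does not meet
$[s_j+y(s_j),\,s_j+Ky(s_j))$. Otherwise let $s_{j+1}$ be a point of $E$ in this
interval. Then
\[
 y(s_{j+1})\ge2(s_{j+1}-s_j)\ge(s_{j+1}-s_j)+y(s_j)\ge s_{j+1}-s_0,
\]
so \eqref{age} is preserved. Also $y(s_{j+1})\ge2y(s_j)$. Since
$Ky(s_j)\le\tau$ when $s_j$ is not final, the construction stops at some $s_n$.

Suppose that $s_n$ is not final, and put $I=[s_0,\,s_n+Ky(s_n))$. Then
$I\subset[T-\tau,T)$ and $E\cap I\subset[s_0,\,s_n+y(s_n)]$. By \eqref{age},
\begin{equation}\label{ratio}
 m(E\cap I)\le2y(s_n)\le\frac2K\,m(I).
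\end{equation}
In this case, repeat the construction from the first point of $E\setminus I$,
if there is one. The intervals so obtained are disjoint, and have length at
least $K\inf y$. Hence the procedure ends after finitely many rounds.

If no round ends at a final point, the intervals cover $E$, and \eqref{ratio}
gives $m(E)\le2\tau/K$, contrary to the hypothesis. So the last round starts at
some $s_0$ and ends at a final point $t$. The part of $E$ preceding $s_0$ has
measure at most $2\tau/K$ by \eqref{ratio}. The remaining part has measure at
most $T-s_0$, and $T-s_0\le(T-t)+y(t)$ by \eqref{age}.
\end{proof}

\section{Inflation}

The example uses the interaction of lacunary plane waves discovered by Bourgain
and Pavlovi\'c \cite{BP08}. Placing the waves in a two-and-a-half dimensional
flow makes the problem linear, and allows the frequency ratio to be $2$. This
is what produces the rate $e^{-CM/\eps^2}$.

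\begin{proof}[Proof of Theorem \ref{sharp}]
Let $0<a\le1$, let $N\ge1$ be an integer, and set $k_j=2^j$. The function
\[
 v(x_1,t)=a\sum_{j=1}^Nk_je^{-k_j^2t}\cos(k_jx_1)
\]
solves the heat equation, and $\|v(t)\|_\infty\le Ca\min(2^N,t^{-1/2})$.
Moreover,
\begin{equation}\label{vb}
 \int_0^1\|v\|_\infty\,dt\le a,\qquad
 \int_0^1\|v\|_\infty^2\,dt\le Ca^2N,\qquad
 \int_0^{4^{-N}}\|v\|_\infty^2\,dt\le Ca^2 .
\end{equation}
Let $g(x_1,t)$ be the smooth $2\pi$-periodic solution of the linear problem
\[
 g_t-g_{x_1x_1}-ivg=iv^2,\qquad g(\cdot,0)=0,
\]
and define
\[
 w=e^{-t}\operatorname{Re}\big(e^{-ix_2}(v+g)\big),\qquad u=(0,v,w).
\]
A direct computation gives $w_t+v\,w_{x_2}=\Delta w$. The fields $u$ and
$(u\cdot\nabla)u=(0,0,v\,w_{x_2})$ are periodic and divergence-free. Hence $u$
is a global mild solution, with zero pressure.

Since $v$ is real, $|g|_t-|g|_{x_1x_1}\le v^2$ in the sense of distributions,
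and therefore
\begin{equation}\label{gb}
 \|g(t)\|_\infty\le\int_0^t\|v\|_\infty^2\,ds .
\end{equation}
For $t\le4^{-N}$, \eqref{vb} and \eqref{gb} give $\|g(t)\|_\infty\le Ca^2$. The
heat flow takes $v(t)$ to $v(t+s)$, and $e^{-ix_2}v(t)$ to
$e^{-s}e^{-ix_2}v(t+s)$. It follows that
\[
 \|u(t)\|_1\le C_3a\qquad\text{for }0\le t\le4^{-N},
\]
with an absolute constant $C_3$.

Let a bar denote the mean in $x_1$. Then
\[
 \overline g(1)=i\int_0^1\overline{v^2}\,dt+i\int_0^1\overline{vg}\,dt .
\]
The first integral equals
$\frac{a^2}4\sum_j(1-e^{-2k_j^2})\ge a^2N/5$. By \eqref{vb} and \eqref{gb}, the
second has modulus at most $Ca^3N$. Thus $|\overline g(1)|\ge a^2N/10$ if $a$
is below an absolute constant. The coefficient of $e^{-ix_2}$ in the Fourier
series of $e^{\Delta}w(1)$ is $e^{-2}\overline g(1)/2$, so
\[
 \|u(1)\|_1\ge\frac{a^2N}{20e^2}.
\]
It remains to take $a=\eps/C_3$ and $N=\lceil20e^2M/a^2\rceil$.
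\end{proof}

\section{Proofs of the theorems and remarks on non-smallness}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c$, $\eps_0$ and $K$ from Lemma \ref{window}, and let $m_0=2\delta$. The
set $E_\eps$ is measurable, because $t\mapsto\|u(t)\|_{\sqrt\tau}$ is
continuous. Suppose that $\theta>0$, and choose a compact set
$E\subset E_\eps$ with
\[
 m(E)\ge\frac{2\tau}K+\frac{\theta\tau}2 .
\]
If $t,t'\in E$ and $0<t'-t<Ky(t)$, Lemma \ref{window} applies with $L=t'-t$ and
$R=\sqrt\tau$. Hence $(E,y)$ is $K$-expanding. By Lemma \ref{cluster}, there is
$t\in E$ with
\begin{equation}\label{last}
 T-t<Ky(t),\qquad (T-t)+y(t)\ge\frac{\theta\tau}2 .
\end{equation}
Applying Lemma \ref{window} with $L=T-t$ gives the first bound in
\eqref{concl}, as well as $y(T)\ge2(T-t)$. If $T-t\ge c_1y(t)$, this implies
$y(T)\ge2c_1y(t)$. Otherwise, $y(T)\ge y(t)/4$ by \eqref{local}. In both cases
\[
 (T-t)+y(t)\le Cy(T),
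\]
and the second bound in \eqref{concl} follows from \eqref{last}.

Now let $T$ be the blow-up time, and suppose that \eqref{gauss} fails for some
$\tau$. Apply the first part on $[T-\tau,T']$, with $T'<T$. Since $\|\cdot\|_R$
is nondecreasing in $R$, the corresponding set of times contains
$E_\eps\cap(T-\tau,T')$. So the corresponding $\theta$ stays bounded away from
zero as $T'\to T$. Then $\|u(T')\|_\infty$ stays bounded, which contradicts
\eqref{leray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
The first step is the observation of \cite{AB22} that the heat flow damps a
field with sparse super-level sets. Let $G_h$ be the heat kernel, and $\chi_r$
the normalized indicator function of $B(0,r)$. If $S$ is $r$-semi-mixed, then
$\chi_r*1_S\le\frac34$, and so
\[
 e^{h\Delta}1_S\le\tfrac34+\|G_h-G_h*\chi_r\|_{L^1}
 \le\tfrac34+r\|\nabla G_h\|_{L^1}\le\tfrac78,
\]
provided that $h\ge Ar^2$ with a suitable absolute constant $A$. Put
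$h(t)=A\eta^2y(t)$. Each of the functions $\pm u_i(t)$ is bounded above by
$\frac12\|u(t)\|_\infty(1+1_S)$, where $S$ is its super-level set. Therefore
$F_\eta$ is contained in the relatively closed set
\[
 F'=\big\{t\in(0,T):\
 \|e^{h(t)\Delta}u(t)\|_\infty\le\tfrac{15}{16}\|u(t)\|_\infty\big\}.
\]
Choose $\eta_0$ so that $A\eta_0^2<c_1$ and $C_1\sqrt A\,\eta_0\le\frac1{32}$.
For $t\in F'$ we have $t+h(t)<T$, and \eqref{local} gives
$\|u(t+h(t))\|_\infty\le\frac{31}{32}\|u(t)\|_\infty$. Hence
\begin{equation}\label{gain}
 y(t+h(t))\ge\tfrac{17}{16}\,y(t)\qquad\text{for }t\in F' .
\end{equation}

Next, \eqref{local} provides an absolute constant $c_2>0$ such that
$y(t+s)\ge\frac{33}{34}y(t)$ for $0\le s\le c_2y(t)$. Consequently,
\begin{equation}\label{loss}
 y(t+s)\ge\tfrac{33}{34}\,y(t)-s/c_2\qquad\text{whenever }0\le s<T-t,
\end{equation}
the right-hand side being negative for $s>c_2y(t)$.

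Let $F\subset F'\cap(T-\tau,T)$ be compact and nonempty. Put $t_1=\min F$, and
let $t_{j+1}$ be the first point of $F$ in $[t_j+h(t_j),T)$. Since $h$ is
bounded away from zero on $F$, the sequence ends at some $t_n$, and the
intervals $[t_j,\,t_j+h(t_j)]$ cover $F$. By \eqref{gain} and \eqref{loss},
\[
 y(t_{j+1})-y(t_j)\ge\tfrac1{32}\,y(t_j)-(t_{j+1}-t_j)/c_2 .
\]
Summing over $j<n$, and using $y(t_n)\le\tau/c_1$ from \eqref{leray}, yields
$\sum_{j\le n}y(t_j)\le C\tau$. Thus
\[
 m(F)\le A\eta^2\sum_{j\le n}y(t_j)\le C\eta^2\tau,
\]
and the theorem follows by inner regularity.
\end{proof}

The Gaussian bound gives lower bounds on the norm at most times.

\begin{corollary}
There are absolute constants $c',C>0$ such that, if $T$ is the blow-up time of
$u$, then
\[
 \frac1\tau\int_{T-\tau}^T\exp\Big(\frac{c'}{\|u(t)\|_1^2}\Big)\,dt\le C
 \qquad\text{for all }0<\tau\le\min(1,T).
\]
Moreover, for $t$ close to $T$,
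\[
 \|u(t)\|_1\ge c'\Big(\log\log\frac1{T-t}\Big)^{-1/2}
\]
outside a set of finite measure with respect to $dt/(T-t)$.
\end{corollary}

\begin{proof}
For $\tau\le1$ we have $\|\cdot\|_{\sqrt\tau}\le\|\cdot\|_1$. The first claim,
with any $c'\le c/2$, follows by integrating the distribution bound
\eqref{gauss}. For the second, apply \eqref{gauss} with $\tau=2^{-n}$ and
$\eps^2=c/(2\log n)$, for large $n$. The exceptional times in
$(T-2^{-n},\,T-2^{-n-1}]$ then have logarithmic measure at most $4n^{-2}$.
\end{proof}

Only the scales below $\sqrt\tau$ enter Theorem \ref{main}, so the norm itself
need not be small. The following consequence extends the continuity criterion
of \cite{ChSh10} from all times to a set of positive upper density. Here the
upper density of $S$ at $T$ is
$\limsup_{\tau\to0}\tau^{-1}m(S\cap(T-\tau,T))$.

\begin{corollary}
Let $T$ be the blow-up time of $u$, and let $S\subset(0,T)$ be measurable. If
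$u(S)$ is covered by finitely many balls of radius $\eps/3$ in $\Bes$, with
arbitrary centers and $\eps\le\eps_0$, then the upper density of $S$ at $T$ is
at most $2e^{-c/\eps^2}$. In particular, if $u(S)$ is relatively compact in
$\Bes$, then $S$ has density zero at $T$.
\end{corollary}

\begin{proof}
Pick one point $u(t_i)$ in each ball that meets $u(S)$. For $t\in S$ and
$\tau\le1$,
\[
 \|u(t)\|_{\sqrt\tau}\le\tfrac23\eps+\sqrt\tau\,\max_i\|u(t_i)\|_\infty .
\]
This is at most $\eps$ for small $\tau$, so \eqref{gauss} applies.
\end{proof}

The second bound in \eqref{concl} also gives a Liouville theorem.

\begin{corollary}
Let $u$ be a bounded mild solution on $(-\infty,0]$. Suppose that, for some
$\eps\le\eps_0$,
\[
 \limsup_{\tau\to\infty}\frac1\tau\,
 m\big(\{t\in(-\tau,0):\ \|u(t)\|_{\sqrt\tau}\le\eps\}\big)>2e^{-c/\eps^2}.
\]
Then $u\equiv0$.
\end{corollary}

\begin{proof}
Fix $T\le0$, and apply Theorem \ref{main} on $[-\tau,T]$ along a sequence
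$\tau\to\infty$ realizing the upper limit. The corresponding $\theta$ stays
bounded away from zero, so $u(T)=0$.
\end{proof}

\begin{remark}
The proof of \eqref{gauss} uses only the first bound in \eqref{win}. That bound
requires only $\|u(t)\|_{\sqrt L}\le\eps$, with $L\le\min(\tau,Ky(t))$. Hence
\eqref{gauss} remains true for the larger set of times at which
\[
 \sqrt s\,\|e^{s\Delta}u(t)\|_\infty\le\eps\qquad\text{for }\quad
 \frac{\eps^2}{\|u(t)\|_\infty^2}\le s\le
 \min\Big(\tau,\ \frac{e^{c/\eps^2}}{\|u(t)\|_\infty^2}\Big).
\]
(For smaller $s$ the inequality is automatic.) This condition involves
$O(\eps^{-2})$ dyadic scales, and is compatible with an arbitrarily large
$\Bes$-norm. The case left open is that of a solution whose norm stays bounded,
but is large on these scales at all but a tiny fraction of the times.
\end{remark}

\end{document}
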